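\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cinf}{C_q^{(\infty)}(W)}

\begin{document}
\sloppy

\title{Mismatched Decoding over Continuous Channels: The Csisz\'ar--Narayan Formula, an Exponential Strong Converse, and a Gaussian Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
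\maketitle

\begin{abstract}
We consider decoding with a fixed additive metric $q$ over a memoryless channel $W$ with Euclidean inputs, arbitrary outputs and a power constraint. Csisz\'ar and Narayan conjectured, for finite alphabets, that the mismatch capacity equals $\Cinf$, the limit of the random coding rates of the product channels.

We prove this formula under regularity assumptions and one non-degeneracy condition. The result covers Gaussian and fading channels with any regular metric that tells the inputs apart, and nearest neighbor decoding in non-Gaussian noise. The converse is exponentially strong, and it also applies to decoders that maximize the metric only approximately. For a finite constellation whose output laws are mutually absolutely continuous, no non-degeneracy condition is needed, and both the channel and the metric may have finite memory.

We then show that the formula is false for continuous channels in general. On the power-limited Gaussian channel there is a locally Lipschitz metric for which $\Cinf=0$, while the mismatch capacity is within any prescribed $\varepsilon>0$ of the Shannon capacity.
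\end{abstract}

\section{Introduction}

A mismatched decoder selects the codeword that maximizes a prescribed metric, which may differ from the log-likelihood of the channel. Only the codebook can be designed, and the largest reliable rate is the \emph{mismatch capacity} $C_q(W)$. Many of the applications involve continuous channels. They include nearest neighbor decoding in non-Gaussian noise \cite{LapNN}, fading with an imperfect channel estimate, bit-interleaved coded modulation \cite{BICM}, and mismatched equalization \cite{ISI}. A survey is given in \cite{Survey}.

The basic lower bound is the LM rate of Csisz\'ar and K\"orner \cite{CK} and Hui \cite{Hui}. It was studied further in \cite{MKLS}, and extended to general alphabets and to channels with memory by Ganti, Lapidoth and Telatar \cite{GLT}. Multiuser code constructions can improve on it \cite{LapMAC,SBach,SMG}.

Csisz\'ar and Narayan \cite{CN} showed that the LM rate can also be improved by applying it to $k$ channel uses at a time. They conjectured that the limit $\Cinf$ of these rates is the mismatch capacity of every discrete memoryless channel (DMC), and proved this for the erasures-only metric. They pointed out that the conjecture would imply an exponentially small error probability at every rate below capacity.

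Converse results are scarcer. The converse claimed in \cite{Bal} for binary inputs was refuted in \cite{SSMG}; see also \cite{Sca}. Single-letter upper bounds appear in \cite{KG,SBmulti}, and an information-spectrum formula in \cite{SBgen}. The work closest to ours is that of Somekh-Baruch \cite{SB}. She proved that $\Cinf$ is the capacity of a DMC when the decoder requires a margin linear in the block length $n$, and that for rational metrics it bounds the rate of codes with error probability $o(1/n)$. Molina and Guill\'en i F\`abregas \cite{MG} recently proved the analogue of the conjecture for stochastic decoding. These results concern finite alphabets, and each either changes the decoder or restricts the error probability. For the maximum-metric decoder, the conjecture is listed as open in \cite{MG,Sca}.

In this paper we study the maximum-metric decoder itself, on continuous alphabets. We obtain three main results.

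The first, Theorem \ref{th:main}, states that $C_q(W)=\Cinf$ under regularity assumptions and a non-degeneracy condition. Moreover, at every higher rate the probability of correct decoding decays exponentially. When the output laws are mutually absolutely continuous, as on Gaussian and fading channels, the condition says only that the metric distinguishes any two inputs. As a consequence, the mismatch capacity is continuous in the channel and in the metric.

The second, Theorem \ref{th:isi}, removes the non-degeneracy condition for finite constellations with mutually absolutely continuous output laws. It allows intersymbol interference and arbitrary trellis metrics of finite memory.

The third, Theorem \ref{th:counter}, shows that the condition cannot be removed for continuous inputs. On the Gaussian channel, all the product-space rates can vanish while the mismatch capacity is nearly the Shannon capacity.

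The difficulty in the converse is that a good code need not have a margin. Exponentially many codewords may score just below the transmitted one, and random expurgation at a small rate loss does not remove them. We create a margin by \emph{pinning}, that is, by passing to a subcode whose words nearly agree on a small random set of positions. Pinning a position lowers the score of the best competitor by essentially as much as resampling the output in that position can lower it. On average, resampling lowers this score as much as it raises it, and non-degeneracy ensures that it raises it substantially. The resulting differential inequality gives a margin linear in $n$.

The passage from a margin to $\Cinf$ follows \cite[Lemma 1]{SB}. The differential inequality uses the Margulis--Russo formula \cite{Mar,Rus}, which was applied to decoding thresholds in \cite{TZ}. Fixing a few coordinates is also the idea behind wringing \cite{Ahl} and the coalition arguments of \cite{KKL}.

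We do not settle the original conjecture for all DMCs. Our theorems cover the DMCs described in Example 4 of Section \ref{sc:prelim} and those with no zero entries. For the others, Corollary \ref{cr:dmc} reduces the conjecture to a continuity statement.

Sections \ref{sc:notation} and \ref{sc:prelim} fix the notation and the model. Section \ref{sc:tight} proves the converse theorems, Section \ref{sc:counter} gives the counterexample, and Section \ref{sc:concl} concludes. Three auxiliary lemmas are proved in the Appendix.

\section{Notation}\label{sc:notation}

Random variables are written in upper case and words in boldface. The Euclidean norm is $|\cdot|$, and the same symbol denotes the size of a finite set. We put $[t]_+=\max\{t,0\}$ and $[t]_-=\max\{-t,0\}$. Logarithms are natural, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. The output law for the input letter $a$ is $W_a$, and $\E_a$ denotes expectation over $Y\sim W_a$.

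\section{Preliminaries}\label{sc:prelim}

The input alphabet $\cX$ is a closed subset of $\R^d$, and the output alphabet $\cY$ is a measurable space. The channel is memoryless, and $W_a$ has a density $w(\cdot|a)$ with respect to a $\sigma$-finite measure $\mu$. Every codeword $\bx\in\cX^n$ must satisfy $|\bx|^2\le n\Gamma$. We assume that some letter has $|a|^2\le\Gamma$. For bounded $\cX$, a large $\Gamma$ makes the constraint void.

The metric is a measurable function $q:\cX\times\cY\to\R$. The \emph{score} of a word is $q^n(\bx,\by)=\sum_{i=1}^nq(x_i,y_i)$.

\begin{definition}
The maximum-metric decoder outputs the message with the largest score, and errs in case of a tie. The mismatch capacity $C_q(W)$ is the supremum of the rates at which its average error probability can be made to vanish as $n\to\infty$.
\end{definition}

\begin{definition}
An \emph{$\eta$-decoder} is any rule, possibly randomized, that either declares an error or outputs a message whose score is within $\eta n$ of the largest score.
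\end{definition}

The maximum-metric decoder with any tie-breaking rule is a $0$-decoder. So are the margin and threshold decoders of \cite{SB}.

Let $P$ be a finitely supported distribution on $\cX^k$, let $s\ge0$, and let $\nu$ be a real function on $\cX^k$. With $(\bX,\bY)\sim P\times W^k$, put
\begin{equation}\label{eq:I}
\imath(\bx,\by)=\log\frac{e^{sq^k(\bx,\by)+\nu(\bx)}}{\sum_{\bar\bx}P(\bar\bx)e^{sq^k(\bar\bx,\by)+\nu(\bar\bx)}},
\qquad I_k(P,s,\nu)=\E\,\imath(\bX,\bY).
\end{equation}
The product-space rates, in their dual form \cite{MKLS,GLT}, are
\begin{equation}\label{eq:Ck}
C_q^{(k)}(W)=\frac1k\sup_{P:\,\E|\bX|^2\le k\Gamma}\ \sup_{s,\nu}I_k(P,s,\nu),
\qquad \Cinf=\sup_kC_q^{(k)}(W).
\end{equation}
Taking powers of $P$ and padding with a fixed letter shows that the supremum over $k$ is also the limit. For a DMC, this is the quantity defined in \cite{CN}.

Let $\Lambda_t(y)$ be the Lipschitz constant of $q(\cdot,y)$ on $\{a\in\cX:|a|\le t\}$, which we assume to be finite for all $t$ and $y$. We require the following for some constant $L\ge1$.
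\begin{itemize}
\item[(A1)] For each $a\in\cX$ and $0<r\le1$ there is a function $e_{a,r}$ with $\int e_{a,r}\,d\mu\le r(2+|a|)^L$, such that $|w(y|b)-w(y|a)|\le e_{a,r}(y)$ for all $y$ and all $b\in\cX$ with $|b-a|\le r$.
\item[(A2)] $\E_a\exp\{\Lambda_t(Y)/t^L\}\le2$ whenever $t\ge2$ and $|a|\le t$.
\end{itemize}
These hold, for instance, for Gaussian, Laplace or uniform additive noise, and for Rayleigh or Rician fading, with a metric that is quadratic in the input and the received signal. They also hold for the metric $-|y-\hat hx|^2$, where $\hat h$ is a Gaussian channel estimate included in the output. For finite $\cX$, (A1) is automatic, and (A2) says that the metric differences have a finite exponential moment.

The direct part is standard \cite{CN,GLT}. A proof is included in Appendix \ref{ap:direct}.

\begin{lemma}\label{lm:direct}
Under (A2), every rate below $\Cinf$ is achievable with an error probability that decays exponentially in $n$.
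\end{lemma}

To state the non-degeneracy condition, define
\begin{equation}\label{eq:gu}
g(a,b,y)=q(b,y)-q(a,y),\qquad u(a,b,y)=\E_a\big[g(a,b,Y)-g(a,b,y)\big]_+ .
\end{equation}
Thus $g$ is the gain of a wrong letter $b$ over the transmitted letter $a$, and $u$ measures how much a fresh output could increase that gain. We call $y$ \emph{extremal} for $(a,b)$ if $u(a,b,y)=0$, that is, if $g(a,b,y)$ is at least the essential supremum of $g(a,b,\cdot)$ under $W_a$.
\begin{itemize}
\item[(A3)] There is a continuous $\phi:\cX\to\R$ with the following property. For every $a$ and $W_a$-almost every $y$, each $b\ne a$ for which $y$ is extremal satisfies $g(a,b,y)>\phi(b)-\phi(a)$.
\end{itemize}
In words, after an input-dependent offset is subtracted from the metric, a wrong letter that receives its most favorable output beats the transmitted letter. Given (A2), the condition holds in each of the following cases.

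\emph{Example 1: Equivalent output laws.} Suppose that the $W_a$ are mutually absolutely continuous, and that $g(a,b,\cdot)$ is not almost everywhere constant for any $a\ne b$. Fix a letter $a_0$ and put
\begin{equation}\label{eq:phi}
\phi(b)=\E_{a_0}g(a_0,b,Y),
\end{equation}
which is continuous by (A2). The function $g(a,b,\cdot)-\phi(b)+\phi(a)$ has mean zero under $W_{a_0}$ and is not almost everywhere zero. It is therefore positive with positive $W_a$-probability, and hence positive at every extremal $y$.

\emph{Example 2: Nearest neighbor decoding.} Let $Y=X+Z$, where $Z$ has a density on $\R^d$, and let $q(x,y)=-|y-x|^2$. If $y$ is extremal for $(a,b)$ with $b\neq a$, then $y-a$ is not an interior point of the closed convex hull of the support of $Z$. This event has probability zero, because the boundary of a convex set is Lebesgue null. Bounded noise is thus covered.

\emph{Example 3: Atomless metrics.} If $\cX$ is finite and $g(a,b,Y)$ has no atoms under $W_a$ for all $a\ne b$, then extremal outputs have probability zero.

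\emph{Example 4: DMCs.} Give each ordered pair $a\neq b$ the weight $\max_{y:W(y|a)>0}g(a,b,y)$. Then (A3) holds if and only if every directed cycle on $\cX$ has positive total weight.

\section{Tightness of $\Cinf$}\label{sc:tight}

This section proves the converse, first for continuous inputs and then for finite constellations with memory. Both proofs rest on Lemma \ref{lm:pin} below. For words, write
\[
G(\bx,\bx',\by)=\sum_{i=1}^ng(x_i,x_i',y_i),\qquad U(\bx,\bx',\by)=\sum_{i=1}^nu(x_i,x_i',y_i).
\]
Given a finite set $\cC\subset\cX^n$ with at least two words and a transmitted word $\bx\in\cC$, let $\bY$ be the channel output. The gain of the best competitor is
\begin{equation}\label{eq:f}
f(\by)=\max_{\bx'\in\cC\setminus\{\bx\}}G(\bx,\bx',\by).
\end{equation}
We first record a concentration estimate, which is proved in Appendix \ref{ap:conc}.

\begin{lemma}\label{lm:conc}
For all $B,\tau>0$ and all sufficiently small $\eta>0$ there is an $n_0$ such that the following holds for $n\ge n_0$. Suppose that $|g(x_i,x_i',y)|\le\ell_i(y)$ for all $i$, $y$ and $\bx'\in\cC$, where $\E e^{\ell_i(Y_i)/B}\le2$. If $\Pr\{f(\bY)\le\eta n\}\ge e^{-2\eta n}$, then $\E[f(\bY)]_+\le4\tau n$.
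\end{lemma}

\begin{lemma}\label{lm:pin}
Let $0<\gamma<1/6$, $\beta>0$ and $B,K\ge1$. There are $\eta\in(0,\gamma]$ and $n_0$, depending only on these constants and on $d$, such that the following holds for $n\ge n_0$. Let $\cC\subset\cX^n$ consist of $M\ge2$ words, and let $\cX_i$ be the set of letters used in position $i$. Assume:
\begin{itemize}
\item[(a)] For each $i$ there is a function $\ell_i\ge0$ with $\E_ae^{\ell_i(Y)/B}\le2$ for all $a\in\cX_i$. For every integer $N\ge1$, the set $\cX_i$ can be partitioned into at most $N^d$ cells so that $|g(a,b,y)|\le\ell_i(y)/N$ for all $y$ whenever $a,b$ share a cell.
\item[(b)] For each $\bx\in\cC$, $\Pr\{f(\bY)\le\eta n\}\ge e^{-2\eta n}$.
\item[(c)] For each $\bx\in\cC$ there is a function $\Xi\ge0$ with $\E\,\Xi(\bY)\le\gamma\beta n$ such that, for all $\bx'\in\cC\setminus\{\bx\}$ and all $\by$,
\[
K\,U(\bx,\bx',\by)+G(\bx,\bx',\by)\ge\beta n-\Xi(\by).
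\]
\end{itemize}
Then for some $s\ge0$, the uniform distribution $P_\cD$ on some $\cD\subseteq\cC$ satisfies
\begin{equation}\label{eq:pinresult}
I_n(P_\cD,s,0)\ge(1-6\gamma)\log M-2\gamma n .
\end{equation}
\end{lemma}

Condition (c) says that a competitor is either well ahead already or has much to gain from fresh outputs. We now prove the lemma.

\begin{proof}
Choose an integer $N\ge2KB/(\gamma\beta)$, and fix the corresponding partitions in (a). Choose $\alpha\in(0,1)$ with $\alpha d\log N\le\gamma$, and put $\theta=\gamma\alpha\beta/K$. By Lemma \ref{lm:conc}, whose bound on $g$ is (a) with $N=1$, we can choose $\eta\le\gamma$ and $n_0\ge(\log2)/\gamma$ so that for every $\bx\in\cC$,
\begin{equation}\label{eq:fplus}
\E[f(\bY)]_+\le\gamma\theta n\le\gamma\beta n .
\end{equation}

\emph{Step 1: The effect of pinning one position.} Fix $\bx\in\cC$. For $S\subseteq\{1,\dots,n\}$, define $f_S$ as in \eqref{eq:f}, but admit only those $\bx'$ for which $x_i'$ and $x_i$ share a cell for all $i\in S$. The maximum over an empty set is $-\infty$. Put
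\[
F_S=\max\{f_S,-\theta n\},\qquad \cE_S=\{f_S(\bY)>-\theta n\}.
\]
Both $f_S$ and $F_S$ are nonincreasing in $S$.

Let $\bY^{(i)}$ be $\bY$ with $Y_i$ replaced by an independent copy $Y_i'$. Put $\Delta_i=(\ell_i(Y_i)+\ell_i(Y_i'))/N$, so that $\E\Delta_i\le2B/N$ by Jensen's inequality. Once position $i$ is pinned, changing $Y_i$ to $Y_i'$ changes the gain of each admitted competitor by at most $\Delta_i$. Hence
\[
F_{S\cup\{i\}}(\bY)\le F_{S\cup\{i\}}(\bY^{(i)})+\Delta_i\le F_S(\bY^{(i)})+\Delta_i .
\]
Since also $F_{S\cup\{i\}}\le F_S$, it follows that
\[
F_S(\bY)-F_{S\cup\{i\}}(\bY)\ge\big[F_S(\bY)-F_S(\bY^{(i)})\big]_+-\Delta_i .
\]
The pair $(\bY,\bY^{(i)})$ is exchangeable, so the two may be swapped when we take expectations:
\begin{equation}\label{eq:swap}
\E\big(F_S(\bY)-F_{S\cup\{i\}}(\bY)\big)\ge\E\big[F_S(\bY^{(i)})-F_S(\bY)\big]_+-\frac{2B}{N}.
\end{equation}

On $\cE_S$, let $\bX^*$ be the first competitor, in a fixed ordering of $\cC$, that attains $f_S(\bY)$. It is a function of $\bY$ and is also admitted at $\bY^{(i)}$. Thus on $\cE_S$,
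\[
F_S(\bY^{(i)})-F_S(\bY)\ge g(x_i,X_i^*,Y_i')-g(x_i,X_i^*,Y_i).
\]
Given $\bY$, the positive part of the right-hand side has mean $u(x_i,X_i^*,Y_i)$. By (c), $KU(\bx,\bX^*,\bY)\ge\beta n-\Xi(\bY)-[f(\bY)]_+$ on $\cE_S$. Summing \eqref{eq:swap} over $i$, and using \eqref{eq:fplus} and the choice of $N$, we get
\begin{equation}\label{eq:influence}
K\sum_{i=1}^n\E\big(F_S(\bY)-F_{S\cup\{i\}}(\bY)\big)\ge\beta n\big(\Pr\{\cE_S\}-3\gamma\big).
\end{equation}

\emph{Step 2: Random pinning gives a margin.} Let $S$ contain each position independently with probability $t$, independently of $\bY$. Put $\Phi(t)=\E F_S(\bY)$ and $p(t)=\Pr\{f_S(\bY)>-\theta n\}$. The function $p$ is nonincreasing, and $\Phi$ is a polynomial. Differentiating the product measure gives the Margulis--Russo formula
\[
-\Phi'(t)=\sum_{i=1}^n\E\big(F_{S\setminus\{i\}}(\bY)-F_{S\cup\{i\}}(\bY)\big).
\]
Since $F_{S\setminus\{i\}}\ge F_S$, inequality \eqref{eq:influence} yields
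\[
-K\Phi'(t)\ge\beta n\,(p(\alpha)-3\gamma),\qquad 0\le t\le\alpha .
\]
On the other hand, $\Phi(0)\le\gamma\theta n$ by \eqref{eq:fplus}, and $\Phi(\alpha)\ge-\theta n$. Integrating over $[0,\alpha]$, we obtain $\alpha\beta n(p(\alpha)-3\gamma)\le2K\theta n=2\gamma\alpha\beta n$. Therefore, for every $\bx\in\cC$,
\begin{equation}\label{eq:margin}
p(\alpha)\le5\gamma .
\end{equation}

\emph{Step 3: From the margin to the random coding rate.} A set $S$ partitions $\cC$ into at most $N^{d|S|}$ classes, according to the cells of the letters in $S$. Take $s=(\log M)/(\theta n)$. For a class $\cD$,
\[
I_n(P_\cD,s,0)=\log|\cD|-\frac1{|\cD|}\sum_{\bx\in\cD}\E\log\Big(1+\sum_{\bx'\in\cD\setminus\{\bx\}}e^{sG(\bx,\bx',\bY)}\Big),
\]
where each expectation is taken with $\bx$ transmitted. The logarithm inside it is at most
\[
\log\big(1+Me^{sf_S(\bY)}\big)\le\log2+\Big(1\{\cE_S\}+\frac{[f(\bY)]_+}{\theta n}\Big)\log M .
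\]
Average over the classes with weights $|\cD|/M$. The average of $\log|\cD|$ is $\log M$ minus the entropy of these weights, so it is at least $\log M-d|S|\log N$. Now average over $S$ with $t=\alpha$. By \eqref{eq:fplus} and \eqref{eq:margin}, the overall average of $I_n(P_\cD,s,0)$ is at least
\[
\log M-\alpha nd\log N-\log2-6\gamma\log M .
\]
Some class therefore satisfies \eqref{eq:pinresult}.
\end{proof}

\subsection{The Capacity Formula and an Exponential Strong Converse}

\begin{theorem}\label{th:main}
Under (A1)--(A3),
\[
C_q(W)=\Cinf .
\]
Moreover, for every $R>\Cinf$ there is an $\eta>0$ with the following property. For all sufficiently large $n$, every code with at least $e^{nR}$ messages, used with any $\eta$-decoder, has average probability of correct decoding at most $e^{-\eta n}$.
\end{theorem}

The next lemma turns (A3) into a uniform inequality. It is proved in Appendix \ref{ap:compact}.

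\begin{lemma}\label{lm:compact}
Assume (A1) and (A2). Let $\cK\subseteq\cX$ be compact, and let $\phi:\cK\to\R$ and $\chi:\cK^2\to[0,\infty)$ be continuous. Put $v(a,b,y)=g(a,b,y)-\phi(b)+\phi(a)$. Suppose that for every $a\in\cK$ and $W_a$-almost every $y$, each $b\in\cK$ with $u(a,b,y)=0$ has $v(a,b,y)\ge0$, with strict inequality if $\chi(a,b)>0$. Then for every $\tau>0$ there are $c>0$, $K\ge2$ and a function $\xi\ge0$ such that, for all $a,b\in\cK$ and all $y$,
\begin{equation}\label{eq:letter}
Ku(a,b,y)+v(a,b,y)\ge c\,\chi(a,b)-\xi(a,y),\qquad \E_a\xi(a,Y)\le c\tau .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
In view of Lemma \ref{lm:direct}, only the last assertion needs proof. Fix $R>\Cinf$, and choose $\gamma\in(0,1/6)$ so that
\begin{equation}\label{eq:gamma}
(1-6\gamma)(R-9\gamma)-2\gamma>\Cinf .
\end{equation}
We will extract from a code that violates the assertion a subcode to which Lemma \ref{lm:pin} applies.

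\emph{Step 1: Labels for large letters.} Let $A\ge2$ be an integer, and put $\cK=\{a\in\cX:|a|\le A\}$. For each integer $j>A$, partition the shell $\{a\in\cX:j-1<|a|\le j\}$ into pieces, each contained in a cube of diameter $\varrho_j=\frac12(j+2)^{-L}$. At most $j^{L'}$ pieces are needed, where $L'$ depends only on $d$ and $L$. The \emph{label} of a letter is the set, $\cK$ or a piece, that contains it.

Give $\cK$ the weight $1$, and give each piece of shell $j$ the weight $j^{-L'-2}$. The total weight is at most $1+1/A$, so the product weights of all label sequences sum to at most $e^{n/A}$. A letter $a$ in shell $j$ satisfies $\log j\le j-1\le|a|^2/A$. Hence the label sequence of a word obeying the power constraint has product weight at least $e^{-(L'+2)n\Gamma/A}$. The number of such sequences is therefore at most $e^{n(1+(L'+2)\Gamma)/A}$. Also, such a word has at most $n\Gamma/A^2$ letters outside $\cK$. Fix $A$ so large that these two bounds are at most $e^{\gamma n}$ and $\gamma n$, respectively.

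\emph{Step 2: The remaining constants.} Cover $\cK$ by finitely many unit balls centered in $\cK$. By (A1), the densities $w(\cdot|a)$, $a\in\cK$, have a common upper bound whose integral $\Omega\geq1$ is finite. Put
\[
r=\gamma(2+A)^{-L},\qquad B=2\sqrt d\,A^{L+1},
\]
and choose $\delta\in(0,1/2)$ with $h(\delta)+\delta\log\Omega\le\gamma$. By (A3), Lemma \ref{lm:compact} applies with $\chi(a,b)=|a-b|$ and $\tau=\gamma\delta r/2$. It provides $c$, $K$ and $\xi$. Put $\beta=c\delta r$, and take $\eta\le\gamma$ from Lemma \ref{lm:pin}.

Suppose now that $n$ is large, and that a code with at least $e^{nR}$ messages and an $\eta$-decoder has average success probability above $e^{-\eta n}$. Keep only the messages whose success probability is at least $e^{-2\eta n}$. They form a fraction at least $e^{-\eta n}-e^{-2\eta n}\ge e^{-2\gamma n}$ of all messages. Among these, keep a largest group with a common label sequence. At least $e^{n(R-3\gamma)}$ messages remain.

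Let $J$ be the set of positions whose label is not $\cK$, so that $|J|\le\gamma n$. For $i\in J$, fix a letter $a_i$ in the piece that labels position $i$. If this piece lies in shell $j$, then $e_i=e_{a_i,\varrho_j}$ has integral at most $1/2$, and all letters $b$ of the piece satisfy
\begin{equation}\label{eq:sandwich}
[w(y|a_i)-e_i(y)]_+\le w(y|b)\le w(y|a_i)+e_i(y).
\end{equation}

\emph{Step 3: Linear minimum distance.} Fix a remaining codeword $\bx$, and consider the remaining messages whose codewords satisfy
\begin{equation}\label{eq:close}
\sum_{i\notin J}|x_i'-x_i|\le\delta rn .
\end{equation}
For each of them, the set $T=\{i\notin J:|x_i'-x_i|>r\}$ has at most $\delta n$ elements. There are at most $e^{nh(\delta)}$ such sets.

For a given $T$, the output densities of these codewords are bounded by a single product function. Its $i$th factor has integral at most $\Omega$ for $i\in T$, at most $3/2$ for $i\in J$ by \eqref{eq:sandwich}, and at most $1+\gamma$ otherwise by (A1). At each output, the probabilities of the decoder's decisions sum to at most one. So the success probabilities of all the messages satisfying \eqref{eq:close} sum to at most
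\[
e^{nh(\delta)}\,\Omega^{\delta n}\,(3/2)^{\gamma n}(1+\gamma)^n\le e^{3\gamma n}.
\]
Each of these probabilities is at least $e^{-2\gamma n}$, so there are at most $e^{5\gamma n}$ such messages. Greedy selection leaves at least $e^{n(R-8\gamma)}$ codewords, no two of which satisfy \eqref{eq:close}.

\emph{Step 4: Envelopes and offsets.} For $i\notin J$, let $\ell_i=2A\sqrt d\,\Lambda_A$. For $i\in J$ with a label in shell $j$, let $\ell_i=\varrho_j\Lambda_j$. In both cases the label lies in a cube, and $\ell_i$ is the diameter of that cube times a Lipschitz constant. Cutting the cube into $N^d$ equal subcubes and using (A2) gives condition (a) of Lemma \ref{lm:pin}.

For $i\notin J$, let $\phi_i=\phi$. For $i\in J$, let $Q_i$ be the probability measure whose density is proportional to the left-hand side of \eqref{eq:sandwich}. Then $W_b\ge\frac12Q_i$ for all $b$ in the piece. Put $\phi_i(b)=\E_{Q_i}g(a_i,b,Y)$, and note that $|\phi_i(b)|\le2\E_{a_i}\ell_i(Y)\le2B$. For $a,b$ in the piece,
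\[
2u(a,b,y)\ge\E_{Q_i}\big[g(a,b,Y)-g(a,b,y)\big]_+\ge\phi_i(b)-\phi_i(a)-g(a,b,y).
\]
Since $K\ge2$, this shows that for $i\in J$,
\begin{equation}\label{eq:large}
Ku(a,b,y)+g(a,b,y)-\phi_i(b)+\phi_i(a)\ge0 .
\end{equation}
The sums $\sum_i\phi_i(x_i)$ range over an interval of length $O(n)$. Keep a largest group $\cC$ of codewords for which they lie in a common interval of length one. For large $n$, we have $|\cC|\ge e^{n(R-9\gamma)}$.

\emph{Step 5: Conclusion.} Let $\bx\ne\bx'$ be in $\cC$. Summing \eqref{eq:letter} over $i\notin J$ and \eqref{eq:large} over $i\in J$ gives
\[
KU(\bx,\bx',\by)+G(\bx,\bx',\by)\ge\beta n-\Xi(\by),\qquad \Xi(\by)=1+\sum_{i\notin J}\xi(x_i,y_i).
\]
Here $\E\,\Xi(\bY)\le1+\gamma\beta n/2\le\gamma\beta n$ for large $n$, which is condition (c). Condition (b) holds because an $\eta$-decoder can succeed only when $f(\bY)\le\eta n$.

Lemma \ref{lm:pin} now provides a distribution $P_\cD$ that satisfies \eqref{eq:pinresult}. It obeys the power constraint because every codeword does. By \eqref{eq:gamma}, we get $C_q^{(n)}(W)>\Cinf$, a contradiction.
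\end{proof}

Exponential moments are needed only for the exponential rates of decay. Suppose that (A2) is weakened to $\E_a\Lambda_t(Y)^2\le t^{2L}$. Then $\E\ell_i(Y_i)^2\le B^2$, and the Efron--Stein inequality \cite{BLM} gives $\operatorname{Var}f(\bY)\le2B^2n$. For a success probability bounded away from zero, Chebyshev's inequality replaces Lemma \ref{lm:conc}, and the rest of the converse is unchanged. The direct part holds by the law of large numbers. So the capacity formula and the ordinary strong converse also hold for nearest neighbor decoding in noise of finite variance that satisfies (A1).

Because the converse tolerates approximate maximization and exponentially small success probabilities, it is stable under perturbations.

\begin{corollary}\label{cr:cont}
Assume (A1)--(A3). Let $(W_j,q_j)$ be memoryless channels and metrics on the same alphabets. Suppose that $\sup_aD(W_j(\cdot|a)\|W_a)\le\epsilon_j$ and $\sup|q_j-q|\le\epsilon_j$, where $\epsilon_j\to0$. Then $C_{q_j}(W_j)\to C_q(W)$.
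\end{corollary}

\begin{proof}
The maximum-metric decoder for $q_j$ is a $2\epsilon_j$-decoder for $q$. If it succeeds with probability at least $1/2$ over $W_j$, then by the data processing inequality it succeeds with probability at least $\frac14e^{-2\epsilon_jn}$ over $W$. For any $R>C_q(W)$, Theorem \ref{th:main} excludes this at rate $R$ once $2\epsilon_j<\eta$. Hence $\limsup_jC_{q_j}(W_j)\le C_q(W)$.

For the other direction, fix $k,P,s,\nu$. Replacing $q$ by $q_j$ changes $\imath$ by at most $2sk\epsilon_j$. By (A2), $\imath$ has a finite exponential moment under $W$. The Donsker--Varadhan inequality then shows that $\imath$ is integrable under $W_j$, and that for small $t>0$,
\[
\E_{W_j}\imath\ge-\frac1t\big(\log\E_We^{-t\imath}+k\epsilon_j\big).
\]
As $j\to\infty$ and then $t\downarrow0$, the right-hand side tends to $I_k(P,s,\nu)$. The argument of Appendix \ref{ap:direct}, with the law of large numbers, gives $\liminf_jC_{q_j}(W_j)\ge I_k(P,s,\nu)/k$.
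\end{proof}

\subsection{Finite Constellations and Channels with Memory}

Let $\cA$ be a finite constellation with a distinguished symbol $0$, and let $m\ge0$. An input string $b_1,\dots,b_n$, with $b_i=0$ for $i\le0$, determines the windows
\[
x_i=(b_{i-m},\dots,b_i)\in\cX=\cA^{m+1}.
\]
Given the input, the outputs are independent with laws $W_{x_i}$, and the decoder maximizes $\sum_iq(x_i,y_i)$. There is no power constraint. This model includes intersymbol interference with a mismatched Viterbi decoder, and for $m=0$ it includes bit-interleaved coded modulation.

For $k>m$, define $C_q^{(k)}(W)$ by \eqref{eq:Ck}, with $P$ supported on strings whose last $m$ symbols are $0$. Successive blocks of this form do not interfere, so Lemma \ref{lm:direct} continues to hold.

\begin{theorem}\label{th:isi}
Suppose that the laws $W_x$, $x\in\cX$, are mutually absolutely continuous, and that all the differences $g(a,b,Y)$ have a finite exponential moment under each of them. Then $C_q(W)=\Cinf$. At every higher rate, the probability of correct decoding decays exponentially, whether ties are counted as errors or broken uniformly at random.
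\end{theorem}

\begin{proof}
Identify $\cX$ with $\{1,\dots,|\cX|\}\subset\R$, and regard codewords as words of windows. Then (A1) and (A2) hold. Condition (a) of Lemma \ref{lm:pin} holds as in Step 4 above, with $\cK=\cX$ and $J$ empty.

Define $\phi$ by \eqref{eq:phi}, and $v$ as in Lemma \ref{lm:compact}. Call $a$ and $b$ \emph{equivalent} if $v(a,b,\cdot)=0$ almost everywhere. Let $\chi(a,b)$ be $0$ for equivalent letters and $1$ otherwise. By the argument of Example 1, the hypothesis of Lemma \ref{lm:compact} holds.

Given $R>\Cinf$, choose $\gamma$ as in \eqref{eq:gamma}, and choose $\delta\in(0,1/2)$ with $h(\delta)+\delta\log|\cX|\le\gamma$. Apply Lemma \ref{lm:compact} with $\tau=\gamma\delta$, put $\beta=c\delta$, and take $\eta\le\gamma$ from Lemma \ref{lm:pin}.

Suppose that a code with at least $e^{nR}$ messages has success probability above $e^{-\eta n}$. Keep the messages with success probability at least $e^{-2\eta n}$. Among them, keep a largest group whose window sequences have a common type and whose input strings have the same last $m$ symbols. For large $n$, at least $e^{n(R-3\gamma)}$ messages remain, and $\sum_i\phi(x_i)$ is the same for all of them.

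If $t$ remaining messages have codewords that are equivalent in every position, then their scores are almost surely equal. Each of them is then decoded with probability at most $1/t$, so $t\le e^{2\gamma n}$. Consequently, for a given $\bx$, at most $e^{nh(\delta)}|\cX|^{\delta n}e^{2\gamma n}\le e^{3\gamma n}$ remaining messages satisfy $\sum_i\chi(x_i,x_i')\le\delta n$. Greedy selection leaves a set $\cC$ of at least $e^{n(R-6\gamma)}$ words with $\sum_i\chi(x_i,x_i')>\delta n$ for all distinct pairs.

Summing \eqref{eq:letter} gives condition (c) with $\Xi=\sum_i\xi(x_i,y_i)$, and condition (b) holds as before. Let $\cD$ be given by Lemma \ref{lm:pin}, and append $m$ zeros to each of its input strings. The $m$ new windows are the same for all the strings, so the value of \eqref{eq:I} does not change. Hence
\[
(n+m)\,C_q^{(n+m)}(W)\ge n\big((1-6\gamma)(R-6\gamma)-2\gamma\big),
\]
which contradicts \eqref{eq:gamma} for large $n$.
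\end{proof}

For an arbitrary DMC, we obtain the following description of $\Cinf$.

\begin{corollary}\label{cr:dmc}
Let $W$ be any DMC without a power constraint, let $q$ be any real-valued metric, and put $W_\epsilon(y|x)=(1-\epsilon)W(y|x)+\epsilon/|\cY|$. Then
\[
\lim_{\epsilon\downarrow0}C_q(W_\epsilon)=\Cinf .
\]
Thus the conjecture holds for $(W,q)$ if and only if $\epsilon\mapsto C_q(W_\epsilon)$ is continuous at $0$.
\end{corollary}

\begin{proof}
Theorem \ref{th:isi} with $m=0$ gives $C_q(W_\epsilon)=C_q^{(\infty)}(W_\epsilon)$ for $\epsilon>0$. As a supremum of continuous functions of the channel, $C_q^{(\infty)}$ is lower semicontinuous. It therefore suffices to show that
\begin{equation}\label{eq:eps}
C_q^{(k)}(W_\epsilon)\le C_q^{(k)}(W)+\epsilon\log|\cX|\qquad\text{for all }k.
\end{equation}
Generate $W_\epsilon^k$ from $W^k$ by overwriting the outputs on an independent random set $S$ of density $\epsilon$. Restricting the sum in \eqref{eq:I} to the words that agree with $\bX$ on $S$ can only increase $\imath$, and the result does not depend on the outputs in $S$. Given $S$, its mean is $H(\bX_S)$ plus an average of values of $I_k$ for the channel $W$, with $P$ conditioned on $\bX_S$. This is at most $|S|\log|\cX|+kC_q^{(k)}(W)$. Averaging over $S$ proves \eqref{eq:eps}.
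\end{proof}

\section{A Counterexample on the Gaussian Channel}\label{sc:counter}

We next show that (A3) cannot be dropped from Theorem \ref{th:main}. Let $\cX=\cY=\R$ and $Y=X+Z$, where $Z$ is standard Gaussian. This channel satisfies (A1).

\begin{theorem}\label{th:counter}
For every $\Gamma>0$ and $\varepsilon>0$ there is a metric $q$ satisfying (A2) such that
\[
\Cinf=0\qquad\text{and}\qquad C_q(W)\ge\tfrac12\log(1+\Gamma)-\varepsilon .
\]
The first equality remains true if distributions of infinite support, with integrable $\nu$, are admitted in \eqref{eq:Ck}. The rate $\frac12\log(1+\Gamma)-\varepsilon$ is achieved with an exponentially small error probability.
\end{theorem}

\begin{proof}
Quantize a Gaussian variable of variance slightly below $\Gamma$. By the lower semicontinuity of mutual information, this gives a spacing $\omega>0$ and a distribution on a finite set $\cB\subset\omega\mathbb Z$ with
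\begin{equation}\label{eq:const}
\E X^2<\Gamma,\qquad I(X;X+Z)>\tfrac12\log(1+\Gamma)-\varepsilon .
\end{equation}
For $\sigma\in[0,1]$, put
\[
p(\sigma)=\Pr\{\sigma|Z|>1\},\qquad \psi_\sigma(z)=\big[\sigma|z|-1\big]_+^2-\sigma^2p(\sigma)z^2 .
\]
The metric is
\[
q(x,y)=\psi_{\sigma(x)}(y-x),\qquad \sigma(x)=|\sin(\pi x/\omega)| .
\]
The function $\sigma^2p(\sigma)$ is Lipschitz on $[0,1]$. Hence $\Lambda_t(y)$ is at most a constant times $(1+t+|y|)^2$, and (A2) holds for large $L$.

\emph{The product-space rates vanish.} Let $H_\sigma(t)=\E\psi_\sigma(t+Z)$. This function is even, and
\[
H_\sigma''(t)=2\sigma^2\big(\Pr\{\sigma|t+Z|>1\}-\Pr\{\sigma|Z|>1\}\big)\ge0,
\]
because a symmetric interval has the largest Gaussian probability when the mean is zero. So $H_\sigma$ is minimized at $0$. For all $a$ and $b$, it follows that
\begin{equation}\label{eq:anti}
\E_aq(b,Y)=H_{\sigma(b)}(a-b)\ge H_{\sigma(b)}(0)=\E_bq(b,Y).
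\end{equation}
Let $\bX$ have any distribution on $\R^k$ with finite second moment, and let $\bar\bX$ be a copy of $\bX$ independent of $(\bX,\bY)$. Since $|q(x,y)|\le(y-x)^2$, all scores are integrable. Applying \eqref{eq:anti} in each position gives $\E q^k(\bar\bX,\bY)\ge\E q^k(\bX,\bY)$. By Jensen's inequality in the denominator of \eqref{eq:I},
\[
I_k(P,s,\nu)\le s\big(\E q^k(\bX,\bY)-\E q^k(\bar\bX,\bY)\big)\le0 .
\]
Thus $C_q^{(k)}(W)=0$ for all $k$.

\emph{The mismatch capacity is large.} By \eqref{eq:const}, there are constant-composition codes over $\cB$ of rate at least $\frac12\log(1+\Gamma)-\varepsilon$, with power bounded away from $\Gamma$ from below, whose error probability under nearest neighbor decoding is exponentially small. Add $\omega/n$ to every letter of the code of length $n$. For large $n$ the power constraint still holds, and the nearest neighbor error probability is unchanged.

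All the letters now have the same value $\sigma=\sin(\pi/n)\in(0,\pi/n]$. Except with probability at most $2ne^{-n^2/(8\pi^2)}$, we have $|Z_i|\le n/(2\pi)$ for all $i$. For large $n$, this implies $\sigma|Y_i-x_i'|\le1$ for every position $i$ and every codeword $\bx'$. The first term of $\psi_\sigma$ then vanishes throughout, and
\[
q^n(\bx',\bY)=-\sigma^2p(\sigma)\,|\bY-\bx'|^2 .
\]
Since $p(\sigma)>0$, the maximum-metric decoder coincides with the nearest neighbor decoder on this event. Its error probability is therefore exponentially small.
\end{proof}

The metric violates (A3) because $q(x,\cdot)$ vanishes at all the points of $\omega\mathbb Z$. The codes approach these points as $n$ grows, so that the outputs which mislead the decoder almost never occur within one block. A product-space ensemble repeats a fixed block indefinitely, and these outputs eventually dominate its score.

For DMCs, a positive mismatch capacity implies a positive LM rate \cite{CN}. Theorem \ref{th:counter} shows that this fails for continuous inputs. It also shows that on such alphabets even exponential decay of the error probability does not force the rate below $\Cinf$, in contrast with the result of \cite{SB} for rational metrics on a DMC.

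\section{Conclusion}\label{sc:concl}

We proved that the product-space random coding rate is the mismatch capacity of a broad class of continuous channels. The class includes Gaussian and fading channels with regular metrics that distinguish the inputs, and finite constellations with intersymbol interference. For these channels the threshold is sharp on both sides: the error probability decays exponentially below it, and the success probability decays exponentially above it. The proofs use only $\nu=0$ in \eqref{eq:I}, so the generalized mutual information of the product channels already attains the capacity in the limit. We also showed that without a non-degeneracy condition the formula can miss almost the entire Shannon capacity of the Gaussian channel.

The formula is multi-letter, and we give no bound on the speed at which $C_q^{(k)}(W)$ converges. The conjecture for general DMCs is not resolved here. Our method needs competitors that fresh outputs can improve. It does not apply when a competitor can receive its most favorable output in every position and still fail to win. By Example 4 and Theorem \ref{th:isi}, any finite-alphabet counterexample with a real-valued metric must have both a zero transition probability and a directed cycle of nonpositive weight.

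\appendix

\subsection{Proof of Lemma \ref{lm:direct}}\label{ap:direct}

Choose $k,P,s,\nu$ with $I_k(P,s,\nu)>kR$. Let $\cB$ be the support of $P$, and let $n'=\lfloor n/k\rfloor$. Round the masses of $P$ down to multiples of $1/n'$, and give the remaining mass to a word of least energy in $\cB$. The resulting type $P'$ obeys the power constraint and tends to $P$ as $n\to\infty$. Draw the codewords independently and uniformly from its type class in $\cB^{n'}$. Fill the remaining positions with a fixed letter satisfying $|a|^2\le\Gamma$.

On the type class, the sum of $\nu$ over the blocks is constant, and the uniform distribution is at most $(n'+1)^{|\cB|}$ times the i.i.d.\ distribution with marginal $P'$. Condition on the transmitted blocks $\bx_j$ and the received blocks $\by_j$. By Markov's inequality, another codeword scores at least as high with probability at most
\[
\exp\Big\{-\sum_{j=1}^{n'}\imath(\bx_j,\by_j)+o(n)\Big\},
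\]
where the $o(n)$ term is uniform and accounts for the polynomial factor and for replacing $P'$ by $P$.

Given the transmitted codeword, the terms $\imath(\bx_j,\bY_j)$ are independent and have finitely many different laws. Their sum has mean $n'I_k(P,s,\nu)+o(n)$. They have finite exponential moments by (A2), since $|\imath(\bx,\by)|\le s\max_{\bar\bx\in\cB}|G(\bx,\bar\bx,\by)|+2\max_\cB|\nu|$. The Chernoff bound and the union bound over the messages complete the proof.

\subsection{Proof of Lemma \ref{lm:conc}}\label{ap:conc}

Choose $T>0$ with $2e^{-T/(2B)}\le\tau/(4B)$. Let $\tilde f$ be defined as $f$, except that the $i$th term of $G$ is replaced by zero when $\ell_i(y_i)>T$. Then
\[
|f-\tilde f|\le V,\qquad V=\sum_{i=1}^n\ell_i(y_i)1\{\ell_i(y_i)>T\}.
\]
By independence,
\[
\E e^{V/(2B)}\le\big(1+2e^{-T/(2B)}\big)^n\le e^{\tau n/(4B)} .
\]
Hence $\E V\le\tau n/2$ and $\Pr\{V>\tau n\}\le e^{-\tau n/(4B)}$.

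Changing one output changes $\tilde f$ by at most $2T$. The bounded differences inequality and the Efron--Stein inequality \cite{BLM} give
\[
\Pr\{\tilde f\le\E\tilde f-\tau n\}\le e^{-\tau^2n/(2T^2)},\qquad \E|\tilde f-\E\tilde f|\le2T\sqrt n .
\]
Let $3\eta\le\min\{\tau,\ \tau/(4B),\ \tau^2/(2T^2)\}$. For large $n$ we have $e^{-2\eta n}>2e^{-3\eta n}$. So some output satisfies $f\le\eta n$, $V\le\tau n$ and $\tilde f>\E\tilde f-\tau n$ simultaneously. It follows that $\E\tilde f\le3\tau n$, and therefore, for large $n$,
\[
\E[f]_+\le3\tau n+2T\sqrt n+\tau n/2\le4\tau n .
\]

\subsection{Proof of Lemma \ref{lm:compact}}\label{ap:compact}

By (A2), there is a finite function $\ell$ with $|g(a,b,y)|\le\ell(y)$ for $a,b\in\cK$ and $\sup_{a\in\cK}\E_a\ell(Y)^2<\infty$. We use the following fact twice. Suppose that $H(z,y)$ is continuous in a parameter $z$, measurable in $y$, and bounded in absolute value by a constant times $1+\ell(y)$. Then $(a,z)\mapsto\E_aH(z,Y)$ is continuous for $a\in\cK$. Indeed,
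\[
|\E_{a'}H(z',Y)-\E_aH(z,Y)|\le\int|H(z',y)|\,\big|w(y|a')-w(y|a)\big|\,d\mu(y)+\E_a|H(z',Y)-H(z,Y)| .
\]
The first term tends to zero by the Cauchy--Schwarz inequality and (A1), and the second by dominated convergence. In particular, $u(a,b,y)$ is continuous in $(a,b)$ for each $y$.

For $\lambda>0$, define
\[
\xi_\lambda(a,y)=\max_{b\in\cK}\Big[[v]_--\frac u\lambda\Big]_+,\qquad
\zeta_\lambda(a,y)=\max_{b\in\cK}\Big[\chi-\frac{u+[v]_+}\lambda\Big]_+,
\]
where $u$ and $v$ are evaluated at $(a,b,y)$, and $\chi$ at $(a,b)$. Both functions are continuous in $a$. They are measurable in $y$, because the maxima can be taken as suprema over a countable dense set. They are bounded by a constant times $1+\ell(y)$, uniformly in $\lambda$, and they decrease as $\lambda\downarrow0$.

Fix $a$, and fix $y$ outside the exceptional null set. By hypothesis, the expressions under the maxima decrease to zero for every $b$. They are continuous in $b$, so Dini's theorem gives $\xi_\lambda(a,y)\to0$ and $\zeta_\lambda(a,y)\to0$. By dominated convergence, $\E_a\xi_\lambda(a,Y)$ and $\E_a\zeta_\lambda(a,Y)$ decrease to zero for each $a$. These means are continuous in $a$ by the fact above. A second use of Dini's theorem shows that their convergence is uniform on $\cK$.

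Now choose $c>0$ with $\sup_a\E_a\zeta_c(a,Y)\le\tau/2$, and then $\lambda\le1$ with $\sup_a\E_a\xi_\lambda(a,Y)\le c\tau/2$. For all $a,b,y$,
\[
c\chi\le u+[v]_++c\zeta_c=u+v+[v]_-+c\zeta_c\le\Big(1+\frac1\lambda\Big)u+v+\xi_\lambda+c\zeta_c .
\]
This is \eqref{eq:letter} with $K=1+1/\lambda$ and $\xi=\xi_\lambda+c\zeta_c$.

\end{document}
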